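\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\FK}{\mathcal F_K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathsf F}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}

\title[Shifted convolution sums for almost all eigenforms]{Square-root cancellation in shifted convolution sums for almost all Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
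A shifted convolution sum of Hecke eigenvalues of length $X$, with a sharp cut-off, is conjectured to be $O(X^{1/2+\e})$. We prove this bound in mean square over the holomorphic eigenforms of weight at most $K$, losing only $K^\e$ in the weight, for every $X\le K^4$. We also show that almost every eigenform of weight $k$ satisfies it for all $X\le k^2$ at once.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_k$ be the Hecke basis of the cusp forms of weight $k$ and level $1$. We write $f\in H_k$ as
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}2}e(nz),\qquad \lambda_f(1)=1,\quad e(z)=e^{2\pi iz}.
\]
The \emph{shifted convolution sums}
\[
A_f(X,h)=\sum_{n\le X}\lambda_f(n)\lambda_f(n+h)
\]
are the cuspidal counterparts of the error terms in the additive divisor problem and the hyperbolic circle problem. Jutila \cite{Jut} proved that
\begin{equation}\label{jutila}
A_f(X,h)\ll_{f,\e}X^{2/3+\e}
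\end{equation}
for $h\le X^{2/3}$. The central conjecture is that
\begin{equation}\label{conj}
A_f(X,h)\ll_{f,\e}X^{1/2+\e}
\end{equation}
for $h\le X^{1/2-\e}$. Nordentoft, Petridis and Risager \cite{NPR1} suggest that the dependence on $f$ should be only $k^\e$ in some range of $X$ against $k$, and leave open what that range is.

The evidence so far concerns sums no longer than the weight, mostly in the smooth form
\[
A_f^w(X,h)=\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\,w\Big(\frac{n+h/2}X\Big).
\]
\begin{enumerate}[label=(\alph*)]
\item The variance of $A_f^w(X,h)$ over a single basis $H_k$ is evaluated in \cite{NPR1} for $X\ll k^{1/2-\e}$. It has order $X$.
\item With a further average over $k\asymp K$, the variance is evaluated in \cite{NPR2} for $X=k^c$ with $c<1$. The case $X\asymp k$ is the quantum variance of Luo and Sarnak \cite{LS}.
\item For sharp cut-offs, the large sieve of Deshouillers and Iwaniec \cite{DI} gives square-root cancellation on average when $X\le K$.
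\end{enumerate}
See also Creech \cite{Cre} for smooth sums over irreducible quadratic polynomials with a shorter average over $k$.

In this paper we treat sharp sums of any length. For $K\ge12$ put $\FK=\bigcup_{k\le K}H_k$, so that $\#\FK\asymp K^2$. Let $\theta\ge0$ be such that $\abs{\lambda(n)}\le d(n)n^\theta$ for the Hecke eigenvalues of all Maass cusp forms of level $1$. We may take $\theta=7/64$ by \cite{KiS}, and the Ramanujan--Petersson conjecture allows $\theta=0$.

\begin{thm}\label{main}
For all $X\ge1$ and $1\le h\le X^{1/2}$ we have
\begin{equation}\label{main-ms}
\frac1{\#\FK}\sum_{f\in\FK}\abs{A_f(X,h)}^2\ll_\e (KX)^\e\bigg(h^{2\theta}X+\Big(\frac{h^\theta X}{K}\Big)^{4/3}\bigg).
\end{equation}
In particular the left-hand side is $O_\e(h^{2\theta}XK^\e)$ whenever $X\le K^4$. Moreover, for every $U>0$,
\begin{equation}\label{main-lv}
\#\{f\in\FK:\abs{A_f(X,h)}\ge U\}\ll_\e (KX)^\e h^{2\theta}\Big(\frac{K^2X}{U^2}+\frac{X^2}{U^3}\Big).
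\end{equation}
\end{thm}

Thus \eqref{conj} holds on average, with the suggested dependence on the weight, for lengths up to the square of the analytic conductor. This is unconditional for fixed $h$, and it covers all the shifts in \eqref{conj} if $\theta=0$. By \eqref{main-lv}, for fixed $h$ only $O(X^\e)$ of all the eigenforms of weight at most $X^{1/6}$ can have $\abs{A_f(X,h)}\ge X^{2/3}$.

Up to the analytic conductor itself, the exceptional forms can be chosen independently of $X$.

\begin{thm}\label{maximal}
For $1\le h\le K$ we have
\[
\frac1{\#\FK}\sum_{f\in\FK}\ \sup_{h^2\le X\le K^2}\frac{\abs{A_f(X,h)}^2}X\ll_\e h^{2\theta}K^\e .
\]
\end{thm}

Fix $h$ and $0<\delta<1$. Chebyshev's inequality on dyadic ranges of weights then shows that all but $O(K^{2-\delta})$ of the forms in $\FK$ satisfy
\[
\abs{A_f(X,h)}\le k^\delta X^{1/2}\quad\text{for all }X\le k^2,
\]
where $k$ is the weight of $f$. Likewise, for all but $O(K^{1-\delta})$ weights $k\le K$, the mean square of $A_f(X,h)$ over the single basis $H_k$ is $O(k^{2\delta}X)$ for all $X\le k^2$.

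For smooth sums no restriction on the length is needed, and we can allow an oscillating factor.

\begin{thm}\label{smooth}
Let $w$ be smooth and supported in $[1,4]$. Let $1\le h\le X$, $t\in\R$ and $Z=K+\abs t$. Then
\[
\sum_{f\in\FK}\bigg\lvert\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\big(n(n+h)\big)^{it}w\Big(\frac{n+h/2}X\Big)\bigg\rvert^2\ll_{w,\e}(XZ)^\e h^{2\theta}(X+h^2)Z^2 .
\]
\end{thm}

These results do not settle \eqref{conj} for any individual form: for bounded $K$, Theorem \ref{main} gives only the exponent in \eqref{jutila}. They are upper bounds rather than asymptotics, and they need the average over the weight.

The proofs do not use the Petersson formula. The Hecke relations turn $A_f^w$ into sums of $\lambda_f$ over quadratic polynomials, as in \cite{LS,Blo}. Following Sarnak \cite{Sar} and Templier and Tsimerman \cite{TT}, we view these as Fourier coefficients of a cusp form times a theta series. We apply this to an arbitrary linear combination $V$ of all the forms in $\FK$, using the Kirillov model as in \cite{BH} to give every weight the same test function. An ordinary differential equation then bounds the Fourier coefficient, uniformly in $X$, by the $L^2$-norm of the product. If the theta series were bounded, orthogonality would finish the proof. The main work is to show that $V$ has little mass where the theta series is large. Related ideas are the use of test vectors and positivity by Bernstein and Reznikov \cite{BR}, and Nelson's approach to quantum variance through theta series \cite{Nel1,Nel2}.

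We write $A\lle B$ if $A\ll_\e P^\e B$ for every $\e>0$, where $P$ is the product of those of $K$, $X$, $T$, $Z$ that are in use. A set of test functions is \emph{bounded} if the supports lie in a fixed compact set and each derivative is uniformly bounded.

\section{Shifted convolution sums as Fourier coefficients}

Let $G=\SL_2(\R)$, let $\widetilde G$ be its double cover, and let $\G=\G_0(4)$. We put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad \bar n(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},
\]
and use the same symbols for the lifts of these subgroups to $\widetilde G$. In the coordinates $g=\pm n(x)a(y)\bar n(z)$ the Haar measure is $y^{-2}dx\,dy\,dz$. The norm $\norm\cdot$ is the $L^2$-norm over $\G\backslash G$.

The generators $\sE,\sH,\sF$ of $n(x)$, $a(e^s)$, $\bar n(z)$ act by differentiation on the right. We normalize the Casimir operator as
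\[
\mathcal C=(\sH-\tfrac12)^2+\sE\sF .
\]

We recall the Kirillov model, see \cite{BH,CPS}. Let $f\in H_k$ and $W\in C_c^\infty(\R_+)$. The subrepresentation of $L^2(\SL_2(\Z)\backslash G)$ generated by $f$ contains a smooth vector $v_{f,W}$ with
\[
v_{f,W}(n(x)a(y))=\sum_{r\ge1}\frac{\lambda_f(r)}{\sqrt r}W(ry)e(rx).
\]
Its squared norm is an absolute constant times $L(1,\sym^2f)\int\abs{W(v)}^2dv/v$, and $L(1,\sym^2f)\ll k^\e$. Since $\mathcal C$ acts by $(k-1)^2/4$, the Lie algebra acts on $W$ by
\begin{equation}\label{kirillov}
\sE=2\pi iv,\qquad \sH=v\partial_v,\qquad \sF=\frac1{2\pi iv}\Big(\frac{(k-1)^2}4-\big(v\partial_v-\tfrac12\big)^2\Big).
\end{equation}

We argue by duality, so we fix complex numbers $\alpha_f$ with $\sum_{f\in\FK}\abs{\alpha_f}^2=1$. For a family $W=(W_k)_{k\le K}$ we define
\[
V_W(g)=\sum_{k\le K}\sum_{f\in H_k}\overline{\alpha_f}\,v_{f,W_k}(a(4)g).
\]
This function is cuspidal and rapidly decreasing. It is left invariant under $\G'=a(4)^{-1}\SL_2(\Z)a(4)$, which contains $\G$ with index $6$. By orthogonality,
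\begin{equation}\label{Vnorm}
\norm{V_W}^2\lle\max_k\int_0^\infty\abs{W_k(v)}^2\frac{dv}v .
\end{equation}

Next let $\omega$ be the Weil representation of $\widetilde G$ on Schwartz functions $\phi(u)$, see \cite{LV}. It is given by
\begin{equation}\label{weil}
\sE=2\pi iu^2,\qquad \sH=\tfrac12u\partial_u+\tfrac14,\qquad \sF=-\frac1{8\pi i}\partial_u^2 .
\end{equation}
The theta series $\vartheta_\phi(g)=\sum_{l\in\Z}(\omega(g)\phi)(l)$ transforms under the preimage of $\G$ by the theta multiplier, and
\[
\vartheta_\phi(n(x)a(y))=y^{1/4}\sum_{l\in\Z}\phi(l\sqrt y)e(l^2x).
\]
For a row vector $(p,q)$ put
\[
B_{\phi,\psi}(p,q)=\int_\R\phi(u+p/2)\overline{\psi(u-p/2)}e(2qu)\,du .
\]
Checking on the generators \eqref{weil}, we find $B_{\omega(g)\phi,\omega(g)\psi}(\xi)=B_{\phi,\psi}(\xi g)$. Poisson summation therefore gives, as in \cite{Nel2},
\begin{equation}\label{theta2}
\vartheta_\phi(g)\overline{\vartheta_\psi(g)}=\sum_{\xi\in\Lambda}(-1)^{2\xi_1\xi_2}B_{\phi,\psi}(\xi g),\qquad\Lambda=\Z\times\tfrac12\Z .
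\end{equation}

Let $\mathcal H$ be Kohnen's plus space. It consists of the square-integrable functions $\Phi$ on $\widetilde G$ that transform like $\vartheta_\phi$ and for which $x\mapsto\Phi(n(x)g)$ contains only frequencies $m\equiv0,1\pmod4$. Let $\mathcal H_0$ be the orthogonal complement in $\mathcal H$ of all the $\vartheta_\psi$. We write
\[
\Phi_m(y)=\int_0^1\Phi(n(x)a(y))e(-mx)\,dx .
\]
We use the Shimura correspondence in the following form.

\begin{prop}\label{shimura}
The spectrum of $\mathcal C$ on $\mathcal H_0$ lies in $(-\infty,0]\cup[1,\infty)$. For each $h\ge1$ there is an operator $T_h$ on $\mathcal H_0$, commuting with $\widetilde G$ and of norm at most $d(h)h^\theta$, such that for smooth vectors $\Phi$
\begin{equation}\label{hecke}
(T_h\Phi)_1(y)=h^{-1/2}\sum_{d\mid h}d^{3/2}\,\Phi_{d^2}(y/d^2).
\end{equation}
\end{prop}

\begin{proof}
This restates results of Kohnen \cite{Koh} for holomorphic forms, and of Katok and Sarnak \cite{KS} for Maass forms, see also \cite{DIT}. The residual spectrum of $\mathcal H$ is spanned by the $\vartheta_\psi$. The space $\mathcal H_0$ decomposes into the following pieces.
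\begin{enumerate}[label=(\roman*)]
\item Representations generated by holomorphic eigenforms of weight $\ell+1/2$ in the plus space, or by their conjugates. These correspond to level $1$ cusp forms of weight $2\ell\ge12$, and $\mathcal C=(2\ell-1)^2/16$.
\item Representations generated by Hecke--Maass cusp forms of weight $1/2$ with $\mathcal C=-r^2$. These correspond to level $1$ Maass cusp forms with spectral parameter $2r$. As $\SL_2(\Z)$ has no exceptional eigenvalues, $r$ is real.
\item The continuous spectrum, with $\mathcal C=-r^2\le0$. It corresponds to the level $1$ Eisenstein series with parameter $2r$.
\end{enumerate}
Let $T_h$ act on each piece by the Hecke eigenvalue $\lambda(h)$ of the corresponding level $1$ form. Then \eqref{hecke} is Shimura's relation between $\lambda(h)$ and the coefficients at squares, which is preserved by right translation. The norm bound follows from Deligne's bound \cite{Del} and the definition of $\theta$.
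\end{proof}

\begin{prop}\label{identity}
Let $1\le h\le X$ and $y_0=h^2/(4X^2)$. Let $W\in C_c^\infty(\R_+)$ be independent of $k$, and let $\phi\in C_c^\infty((1/2,\infty))$. Then $\Phi=\overline{V_W}\vartheta_\phi$ is a smooth vector in $\mathcal H_0$, and
\[
\sum_{f\in\FK}\alpha_fA_f^w(X,h)=\Big(\frac X{2y_0}\Big)^{1/2}(T_h\Phi)_1(y_0),\qquad w(u)=\frac{\overline{W(u^2-y_0)}\,\phi(u)}{(u^2-y_0)^{1/2}} .
\]
\end{prop}

\begin{proof}
All derivatives of $\Phi$ are bounded, and its frequencies have the form $l^2-4r$. Hence it is a smooth vector in $\mathcal H$. To compute $\langle\Phi,\vartheta_\psi\rangle$ we insert \eqref{theta2} and unfold each $\G$-orbit in $\Lambda$, on which the sign is constant. For $\xi\ne0$ the function $B_{\phi,\psi}(\xi g)$ is left invariant under the unipotent group fixing $\xi$, and for $\xi=0$ it is constant. As $V_W$ is cuspidal, every orbit contributes zero. Thus $\Phi\in\mathcal H_0$.

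The solutions of $l^2-4r=d^2$ with $l,r\ge1$ are $l=2j+d$, $r=j(j+d)$ with $j\ge1$. Putting $n=jh/d$ we find
\[
d^{3/2}\Phi_{d^2}(y_0/d^2)=\frac{hy_0^{1/4}}X\sum_f\alpha_f\sum_{(h/d)\mid n}\lambda_f\Big(\frac{n(n+h)}{(h/d)^2}\Big)w\Big(\frac{n+h/2}X\Big).
\]
We sum over $d\mid h$, and use \eqref{hecke} together with the Hecke relation
\begin{equation}\label{heckerel}
\lambda_f(n)\lambda_f(n+h)=\sum_{b\mid(n,h)}\lambda_f\big(n(n+h)/b^2\big).
\end{equation}
Since $h^{1/2}y_0^{1/4}/X=(2y_0/X)^{1/2}$, the formula follows.
\end{proof}

\subsection{Bounds on Fourier coefficients}

We start with an elementary estimate.

\begin{lem}\label{box}
If $\abs\Phi$ is a function on $\G\backslash G$, then for $Y>0$ and $R\ge1$
\[
R\int_{-1/R}^{1/R}\int_Y^{16Y}\int_0^1\abs{\Phi(n(x)a(y)\bar n(z))}^2dx\,\frac{dy}y\,dz\ll(1+RY)\norm\Phi^2 .
\]
\end{lem}

\begin{proof}
The bottom row of $n(x)a(y)\bar n(z)$ is $y^{-1/2}(z,1)$. So if $\gamma g$ lies in the region of integration, then $(0,1)\gamma g$ is a primitive vector of $\Z^2g$ in a centred rectangle of area $O(1/(RY))$. There are $O(1+1/(RY))$ such vectors, and each comes from $O(1)$ elements $\gamma\in\G$. The measure on the left is $O(RY)$ times the Haar measure.
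\end{proof}

Sobolev's inequality in $z$ now gives
\begin{equation}\label{restrict}
\int_Y^{16Y}\int_0^1\abs{\Phi(n(x)a(y))}^2dx\,\frac{dy}y\ll(1+RY)\big(\norm\Phi^2+R^{-2}\norm{\sF\Phi}^2\big).
\end{equation}
Take $\Phi=V_W$ with a fixed $W$, $R=K^2$ and $Y\asymp1/M$. Then \eqref{kirillov}, \eqref{Vnorm} and Parseval's identity recover the large sieve inequality of \cite{DI}:
\begin{equation}\label{sieve}
\sum_{M\le r<2M}\Big\lvert\sum_{f\in\FK}\alpha_f\lambda_f(r)\Big\rvert^2\ll K^\e(M+K^2).
\end{equation}

The bound \eqref{restrict} stops improving once $Y<1/R$. The next result shows that a single Fourier coefficient continues to decay. The proof adapts Burger's method for horocycle averages \cite{Bur,Str}, keeping separate track of the derivatives in the directions $\sH$ and $\sF$.

\begin{prop}\label{decay}
Let $\Phi\in\mathcal H_0$ be a smooth vector. For $R,T\ge1$, $t\in\R$ and $0<y\le1$ we have
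\[
\Phi_1(y)\ll(1+\abs{\log y})\,(yRT)^{1/2}\sum_{j=0}^2\sum_{l=0}^1\bigg\lVert\Big(\frac\sF R\Big)^j\Big(\frac{\sH-it}T\Big)^l\Phi\bigg\rVert .
\]
\end{prop}

\begin{proof}
For a smooth vector $\Psi$ put $u_\Psi(s)=e^{s/2}\Psi_1(e^{-s})$. The operators $\sH$ and $\sE$ act on $\Psi_1(y)$ as $y\partial_y$ and $2\pi iy$. Hence
\begin{equation}\label{ode}
u_\Psi''(s)=u_{\mathcal C\Psi}(s)-2\pi ie^{-s}u_{\sF\Psi}(s).
\end{equation}
By \eqref{restrict},
\begin{equation}\label{apriori}
\norm{u_\Psi}_{L^2[s,s+1]}\ll(e^s+R)^{1/2}\big(\norm\Psi+R^{-1}\norm{\sF\Psi}\big).
\end{equation}
We claim that for every $s_1\ge0$
\begin{equation}\label{claim}
\norm{u_\Phi}_{L^2[s_1,s_1+1]}\ll(1+s_1)R^{1/2}\mathcal S,\qquad\mathcal S=\sum_{j=0}^2R^{-j}\norm{\sF^j\Phi}.
\end{equation}
Put $s_0=\log R$. In view of \eqref{apriori} we may assume that $s_1>s_0+1$.

For $c$ in the spectrum of $\mathcal C$ we choose a solution of $(\partial_L^2-c)g_L(c)=\delta_0(L)$, namely
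\[
g_L(-r^2)=1_{L>0}\frac{\sin rL}r\quad(r\in\R),\qquad g_L(\nu^2)=-\frac{e^{-\nu\abs L}}{2\nu}\quad(\nu\ge1).
\]
The operators $G_L=g_L(\mathcal C)$ and $\dot G_L=(\partial_Lg_L)(\mathcal C)$ commute with $\widetilde G$. Their norms are $O(1+L)$ for $L>0$ and $O(e^{-\abs L})$ for $L<0$. On each half-line, $L\mapsto G_L\Phi$ is a smooth curve in the space of smooth vectors.

Let $\chi$ be a translate of a fixed smooth function, with $\chi=0$ on $(-\infty,s_0]$ and $\chi=1$ on $[s_0+1,\infty)$. Fix $s\ge s_1$, write $L=s-\sigma$, and consider
\[
\mathcal W(\sigma)=\chi(\sigma)\big(u'_{G_L\Phi}(\sigma)+u_{\dot G_L\Phi}(\sigma)\big)-\chi'(\sigma)u_{G_L\Phi}(\sigma).
\]
This function vanishes for $\sigma\le s_0$, and it jumps by $-u_\Phi(s)$ at $\sigma=s$. It tends to $0$ as $\sigma\to\infty$. Indeed, by \eqref{apriori} and Sobolev's inequality, $u_\Psi(\sigma)$ and $u'_\Psi(\sigma)$ are $O(e^{\sigma/2})$ times a Sobolev norm of $\Psi$. Computing $\mathcal W'$ from \eqref{ode} and integrating, we obtain
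\[
u_\Phi(s)=\int_\R\Big(2\chi'u_{\dot G_L\Phi}-\chi''u_{G_L\Phi}-2\pi ie^{-(s-L)}\chi\,u_{G_L\sF\Phi}\Big)(s-L)\,dL .
\]
We take the $L^2$-norm over $s\in[s_1,s_1+1]$ inside the integral and apply \eqref{apriori}. Only $L\le s_1-s_0+1$ contributes, so the operator norms are $O(1+s_1)$. The first two terms require $s_1-L=s_0+O(1)$ and give $O((1+s_1)R^{1/2}\mathcal S)$. The third is
\[
\ll(1+s_1)R\,\mathcal S\int_{s_0-1}^\infty e^{-\sigma/2}d\sigma\ll(1+s_1)R^{1/2}\mathcal S .
\]
This proves \eqref{claim}.

Finally let $s_1=\abs{\log y}$ and $U(s)=e^{its}\Phi_1(e^{-s})$. We have
\[
\abs{U(s_1)}^2\ll T\int_{s_1}^{s_1+1}\big(\abs U^2+T^{-2}\abs{U'}^2\big)\,ds .
\]
The proposition follows on applying \eqref{claim} to $\Phi$ and to $(\sH-it)\Phi$.
\end{proof}

\section{The variance over Hecke eigenforms}

By Propositions \ref{shimura}, \ref{identity} and \ref{decay}, it remains to bound $L^2$-norms of products $\overline{V_W}\vartheta_\phi$. By \eqref{theta2}, the theta series can be large only where $\Lambda g$ has short vectors. For $Z\ge1$ we put
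\[
\abs{(p,q)}_Z=Z\abs p+\abs q,\qquad\mu_Z(g)=\min\Big(1,\min_{0\ne\xi\in\Lambda}\abs{\xi g}_Z\Big).
\]
The lattice points in a centred convex body are either collinear, or their number is bounded by a constant times the area. Hence
\begin{equation}\label{count}
\#\{\xi\in\Lambda:\abs{\xi g}_Z\le P\}\ll\frac P{\mu_Z(g)}+\frac{P^2}Z\qquad(P\ge1).
\end{equation}
Cuspidality absorbs the factor $1/\mu_Z$.

\begin{lem}\label{cusp}
For $V=V_W$ and $Z\ge1$ we have
\[
\int_{\G\backslash G}\frac{\abs{V(g)}^2}{\mu_Z(g)}\,dg\ll\norm V^2+\norm{\sE V}^2+Z^{-2}\norm{\sH V}^2+Z^{-4}\norm{\sF V}^2 .
\]
\end{lem}

\begin{proof}
We need only consider the set where $\mu_Z<1/2$. There the minimizing $\xi$ is unique up to sign, since $\Lambda$ has covolume $1/2$. The nilpotent matrix
\[
N_\xi=\xi_2^2\sE+2\xi_1\xi_2\sH-\xi_1^2\sF
\]
satisfies $\xi N_\xi=0$, $g^{-1}N_\xi g=N_{\xi g}$ and $\exp(4N_\xi)\in\G$. So $g\mapsto\exp(xN_\xi)g$ is a flow of period $4$ on this set, preserving the measure and $\mu_Z$. As $V$ is cuspidal, it has mean zero on every orbit. Its derivative along the flow is
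\[
N_{\xi g}V\ll\mu_Z(g)^2\big(\abs{\sE V}+Z^{-1}\abs{\sH V}+Z^{-2}\abs{\sF V}\big).
\]
The lemma follows from Wirtinger's inequality on each orbit.
\end{proof}

From now on we fix a real $W_0\in C_c^\infty(\R_+)$ with $W_0(v)=v^{1/2}$ on $[1/3,16]$.

\subsection{Smooth sums}

Here $V_W$ reaches so far into the cusp that the supremum of $\abs{\vartheta_\phi}^2$ would cost a factor $Z$. We avoid this loss by averaging along a horocycle of length $Z$, which does not change the Fourier coefficient we want.

\begin{proof}[Proof of Theorem \ref{smooth}]
For $X\le Z$ the theorem follows from \eqref{heckerel}, \eqref{sieve}, Cauchy--Schwarz and duality. We therefore assume $X>Z$.

In this proof we call $\overline{V_W}\vartheta_\phi$ \emph{admissible} if $v^{it}W_k(v)$ and $\phi$ lie in bounded subsets of $C_c^\infty(\R_+)$. By \eqref{kirillov} and \eqref{weil}, each of $\sE$, $\sH-it$, $Z^{-1}\sH$ and $Z^{-2}\sF$ maps an admissible function to a sum of two admissible functions. For $\psi$ smooth and supported in $[-1,1]$ put
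\[
\mathcal A(\psi,\Psi)(g)=\int_\R\psi(s)\Psi(gn(Zs))\,ds .
\]
We first show that
\begin{equation}\label{average}
\norm{\mathcal A(\psi,\Psi)}\lle\norm\psi_\infty\quad\text{for admissible }\Psi=\overline{V_W}\vartheta_\phi .
\end{equation}
Cauchy--Schwarz and the invariance of the measure give
\[
\norm{\mathcal A(\psi,\Psi)}^2\le2\norm\psi_\infty^2\int_{\G\backslash G}\abs{V_W(g)}^2\int_{-2}^2\abs{\vartheta_\phi(gn(Zs))}^2ds\,dg .
\]
The function $B_{\phi,\phi}(p,q)$ is supported on $p\ll1$ and is $O((1+\abs q)^{-3})$. Also $(p,q)n(Zs)=(p,q+Zsp)$. With $\rho=1+Z\abs p\ll Z$ and $P=1+\abs{(p,q)}_Z$ we get
\[
\int_{-2}^2\abs{B_{\phi,\phi}(p,q+Zsp)}\,ds\ll\frac{\rho^2}{(\rho+\abs q)^3}\ll\frac1P\min\Big(1,\frac ZP\Big)^2 .
\]
So by \eqref{theta2} and \eqref{count},
\[
\int_{-2}^2\abs{\vartheta_\phi(gn(Zs))}^2ds\ll\sum_{P=1,2,4,\ldots}\Big(\frac1{\mu_Z(g)}+\frac PZ\Big)\min\Big(1,\frac ZP\Big)^2\ll\frac{\log Z}{\mu_Z(g)} .
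\]
Lemma \ref{cusp} and \eqref{Vnorm} now give \eqref{average}.

Take $W(v)=W_0(v)v^{-it}$, $\phi=w$ and $\Psi=\overline{V_W}\vartheta_\phi$. The weight in Proposition \ref{identity} is then $(u^2-y_0)^{it}w(u)$. This gives the inner sum in the theorem, say $S_f$, multiplied by $X^{-2it}$. Fix a smooth $\psi_0$ supported in $[-1,1]$ with integral $1$, and put
\[
\psi(s)=\psi_0(s)e(-Zy_0s),\qquad\Phi=\mathcal A(\psi,\Psi)\in\mathcal H_0 .
\]
Right translation by $n(x)$ multiplies the first Fourier coefficient at $y_0$ by $e(xy_0)$. Therefore $(T_h\Phi)_1(y_0)=(T_h\Psi)_1(y_0)$.

We have $n(-x)\sH n(x)=\sH+x\sE$ and $n(-x)\sF n(x)=\sF-2x\sH-x^2\sE$. After an integration by parts in the first case, these give the general identities
\begin{align*}
(\sH-it)\mathcal A(\psi,\Psi)&=\mathcal A(\psi,(\sH-it)\Psi)-\mathcal A((s\psi)',\Psi),\\
Z^{-2}\sF\mathcal A(\psi,\Psi)&=\mathcal A(\psi,Z^{-2}\sF\Psi)-2\mathcal A(s\psi,Z^{-1}\sH\Psi)-\mathcal A(s^2\psi,\sE\Psi).
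\end{align*}
Choose $R=Z^2$ and $T=1+Zy_0$. By \eqref{average}, all the norms of $\Phi$ occurring in Proposition \ref{decay} are $\lle1$. Applying that proposition to $T_h\Phi$, we conclude that
\[
\Big\lvert\sum_f\alpha_fS_f\Big\rvert^2\lle h^{2\theta}XZ^2\Big(1+\frac{Zh^2}{X^2}\Big)\le h^{2\theta}(X+h^2)Z^2 .
\]
The theorem follows by duality.
\end{proof}

\begin{rem}
For one fixed form, Theorem \ref{smooth} has the same strength in $t$ as the bound $\abs s^{1+\e}$ for the shifted convolution Dirichlet series in \cite[Theorem 2.1]{NPR1}. The gain is that the same bound holds after summing over all forms of weight up to $\abs t$.
\end{rem}

\subsection{Short sums}

A smooth sum over an interval of length $X/T$ involves frequencies $t$ up to $T$, so Theorem \ref{smooth} bounds its second moment with a factor $K^2+T^2$. To reach $X=K^4$ we replace this by $K^2+T$.

\begin{thm}\label{short}
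Let $w_0$ be smooth and supported in $[-2,2]$. Let $T\ge K$ and $w(u)=w_0(T(u-1))$. Then for $1\le h\le X$
\[
\sum_{f\in\FK}\abs{A_f^w(X,h)}^2\lle h^{2\theta}X(K^2+T).
\]
\end{thm}

This time we localize both $W$ and $\phi$. Put $v_0=1-y_0\in[3/4,1]$. In this subsection we call $W$ and $\phi$ \emph{admissible} if
\begin{equation}\label{admissible}
W_k(v)=U_k(v)\int_\R\psi(s)e\big(sT(v-v_0)\big)ds,\qquad\phi(u)=\phi_0(T(u-1)).
\end{equation}
Here $U_k$ lies in a bounded subset of $C_c^\infty(\R_+)$, while $\psi$ and $\phi_0$ lie in bounded sets of smooth functions supported in $[-1,1]$ and $[-2,2]$ respectively. Since $K\le T$, the operators $\sE$, $T^{-1}\sH$ and $T^{-2}\sF$ map admissible data to sums of boundedly many admissible data. By \eqref{Vnorm} we have $\norm{V_W}^2\lle1/T$.

We need to bound the mass of $V_W$ near closed horocycles. A direct use of \eqref{restrict} would give $T^2$ where the next lemma has $K^2$.

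\begin{lem}\label{horocycle}
Let $W$ be admissible, $Y>0$ and $\abs z\le1/(4T+4K^2)$. Then
\[
\int_Y^{4Y}\int_0^1\abs{V_W(n(x)a(y)\bar n(z))}^2dx\,\frac{dy}y\lle\frac{1+K^2\min(1,Y)}T .
\]
\end{lem}

\begin{proof}
Let $c_m(y,z)$ be the $m$th Fourier coefficient of $x\mapsto V_U(n(x)a(y)\bar n(z))$, where $U=(U_k)$. Note that $c_0=0$. Let $c_m^*$ be the supremum of
\[
\abs{c_m}+\abs{y\partial_yc_m}+K^{-2}\abs{\partial_zc_m}
\]
on the rectangle $Y/2\le y\le8Y$, $\abs z\le K^{-2}$. The derivatives $y\partial_y$ and $K^{-2}\partial_z$ act on $V_U$ through $\sH-z\sF$ and $K^{-2}\sF$. By \eqref{kirillov}, these keep the $U_k$ in a bounded set. We apply Sobolev's inequality in the variables $(\log y,K^2z)$, then Parseval's identity, Lemma \ref{box} with $R=K^2$, and \eqref{Vnorm}. This gives
\begin{equation}\label{cstar}
\sum_m(c_m^*)^2\lle1+K^2Y .
\end{equation}

By \eqref{admissible} we have $V_W(g)=\int\psi(s)e(-Tv_0s)V_U(gn(Ts))\,ds$. With $J=1+zTs\in[3/4,5/4]$,
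\[
\bar n(z)n(Ts)=n(Ts/J)\,a(J^{-2})\,\bar n(z/J).
\]
Hence the $m$th Fourier coefficient of $x\mapsto V_W(n(x)a(y)\bar n(z))$ is
\[
I_m(y)=\int_\R\psi(s)\,e\Big(Tmy\frac sJ-Tv_0s\Big)\,c_m(yJ^{-2},z/J)\,ds .
\]
For $Y\le y\le4Y$, the last factor and its $s$-derivative are $O(c_m^*)$.

If $0<\abs mY\le1/30$, the phase has derivative $T(myJ^{-2}-v_0)$. This is monotonic in $s$ and at least $T/2$ in absolute value, so $I_m(y)\ll c_m^*/T$. Note that this case forces $Y\le1$.

If $\abs mY>1/30$, partial integration gives
\[
I_m(y)\ll c_m^*\Big(\abs{E(y,1)}+\int_{-1}^1\abs{E(y,\sigma)}\,d\sigma\Big),
\]
where $E(y,\sigma)=\int_{-1}^\sigma\psi(s)e(Tmys/J-Tv_0s)\,ds$. In the variable $s/J$, this is the Fourier transform at $Tmy$ of a bounded function with bounded support, independent of $y$. By Plancherel's theorem,
\[
\int_Y^{4Y}\abs{E(y,\sigma)}^2\frac{dy}y\ll\frac1{T\abs mY}.
\]

In both cases $\int_Y^{4Y}\abs{I_m(y)}^2dy/y\ll(c_m^*)^2/(T\max(1,Y))$. We sum over $m$ using \eqref{cstar}.
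\end{proof}

\begin{lem}\label{product}
For admissible $W$ and $\phi$ we have $\norm{V_W\vartheta_\phi}^2\lle T^{-3}(K^2+T)$.
\end{lem}

\begin{proof}
The function $B_{\phi,\phi}(p,q)$ is supported on $\abs p\le4/T$, and is bounded by a constant times $T^{-1}(1+\abs q/T)^{-2}$. We insert \eqref{theta2}, write $\xi g=(p,q)$, and split the sum at $\abs q=Q$, where $Q=16(1+K^2/T)$.

Since $Q\ll T$, the bound \eqref{count} shows that there are $O(Q/\mu_T(g))$ terms with $\abs q\le Q$. By Lemma \ref{cusp} with $Z=T$, they contribute $\lle QT^{-2}$, as required.

In the remaining terms we enlarge $\Lambda$ to $\Z\times\frac14\Z$. The non-zero vectors of this lattice are $(0,d/4)\gamma$, with $d\ge1$ and $\gamma\in n(\frac14\Z)\backslash\G'$. As $V_W$ is $\G'$-invariant, we may unfold the sum over $\gamma$. We have
\[
(0,d/4)\,n(x)a(y)\bar n(z)=(qz,q),\qquad q=\frac d{4\sqrt y}.
\]
If $P<q\le2P$ with $P\ge Q$, then $Y\le y\le4Y$ with $Y=d^2/(64P^2)$. Moreover
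\[
\abs z\le\frac4{TP}\le\frac1{4T+4K^2}.
\]
So Lemma \ref{horocycle} applies, and these terms contribute
\begin{align*}
&\lle\sum_{P=Q,2Q,4Q,\ldots}\frac{(1+P/T)^{-2}}T\sum_{d\ge1}\frac1{TP}\cdot\frac{P^2}{d^2}\cdot\frac{1+K^2\min(1,d^2/P^2)}T\\
&\ll T^{-3}\sum_{P=Q,2Q,4Q,\ldots}(1+P/T)^{-2}(P+K^2)\ \ll\ T^{-3}(T+K^2\log T).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Fix an even smooth $\psi\ge0$ of integral $1$, supported in $[-1/30,1/30]$. Then $\beta(x)=\int\psi(s)e(sx)\,ds$ is real, and $\beta(x)\ge1/2$ for $\abs x\le5$. Since $T\ge12$, we have $T\abs{u^2-1}\le5$ and $1/3\le u^2-y_0\le16$ on the support of $w$. Therefore
\[
W(v)=W_0(v)\beta(T(v-v_0)),\qquad\phi(u)=\frac{w(u)}{\beta(T(u^2-1))}
\]
are admissible, and they produce the weight $w$ in Proposition \ref{identity}. We apply Proposition \ref{decay} to $T_h(\overline{V_W}\vartheta_\phi)$ with $R=T^2$ and $t=0$. Lemma \ref{product} bounds all the norms that occur, so
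\[
\Big\lvert\sum_f\alpha_fA_f^w(X,h)\Big\rvert^2\lle h^{2\theta}X\cdot T^3\cdot T^{-3}(K^2+T).
\]
Duality completes the proof.
\end{proof}

\subsection{Sharp cut-offs}

Fix a smooth function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $h\le X^{1/2}$ and $T\ge K$ we put $X'=X+h/2$ and
\[
S_f(X,T)=\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\,\eta\Big(T\Big(1-\frac{n+h/2}{X'}\Big)\Big).
\]
Deligne's bound $\abs{\lambda_f(n)}\le d(n)$ gives
\begin{equation}\label{unsmooth}
A_f(X,h)=S_f(X,T)+O_\e\big(X^\e(1+X/T)\big).
\end{equation}

\begin{lem}\label{low}
For $X_0\ge h^2$ we have
\[
\sum_{f\in\FK}\ \sup_{X_0\le X\le2X_0}\abs{S_f(X,K)}^2\ll_\e(KX_0)^\e h^{2\theta}K^2X_0 .
\]
\end{lem}

\begin{proof}
We insert a smooth partition of unity $\sum_Nw((n+h/2)/N)=1$, where $N$ runs over powers of $2$ and $w$ is supported in $[1,4]$. The terms with $N<h$ contribute $O(h^{1+\e})$ to $S_f$, which is acceptable.

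Let $h\le N\ll X_0$. Fix $w_1\in C_c^\infty((3/4,5))$ equal to $1$ on $[1,4]$. We regard $w_1(u)\eta(K(1-uN/X'))$ as a function $\Xi$ of
\[
s=\log\Big(u^2-\frac{h^2}{4N^2}\Big).
\]
At $u=(n+h/2)/N$ we have $s=\log(n(n+h)/N^2)$. Uniformly in $X$ we have $\int\abs\Xi\ll1$ and $\int\lvert\Xi^{(j)}\rvert\ll K^{j-1}$ for $j\ge1$. By Fourier inversion, the $N$th piece of $S_f(X,K)$ is
\[
\ll\int_\R\bigg\lvert\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\big(n(n+h)\big)^{it}w\Big(\frac{n+h/2}N\Big)\bigg\rvert\frac{dt}{(1+\abs t)(1+\abs t/K)^3}.
\]
The right-hand side does not depend on $X$. The lemma now follows from Minkowski's inequality and Theorem \ref{smooth}, because $N+h^2\ll X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
For $X\le K^2$ and $T=K$, the error in \eqref{unsmooth} is $O(X^{1/2+\e})$. We apply Lemma \ref{low} to $O(\log K)$ dyadic ranges of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
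The difference $S_f(X,2T)-S_f(X,T)$ equals $A_f^w(X',h)$, where $w$ is as in Theorem \ref{short} with $w_0(x)=\eta(-2x)-\eta(-x)$. We sum these differences and use Lemma \ref{low} for the initial term. For $T=2^jK$ with $j\ge0$ this gives
\begin{equation}\label{total}
\sum_{f\in\FK}\abs{S_f(X,T)}^2\lle h^{2\theta}X(K^2+T).
\end{equation}
Together with \eqref{unsmooth} we obtain
\[
\frac1{\#\FK}\sum_{f\in\FK}\abs{A_f(X,h)}^2\lle h^{2\theta}X\Big(1+\frac T{K^2}\Big)+\frac{X^2}{T^2}.
\]
The choice $T\asymp K^2+(K^2Xh^{-2\theta})^{1/3}$ proves \eqref{main-ms}.

In proving \eqref{main-lv} we may assume that $X$ is large and $U\ge X^{1/2}$, as the bound is trivial otherwise. Take $T\asymp K+X^{1+2\e}/U$. Then the error in \eqref{unsmooth} is at most $U/2$, and \eqref{main-lv} follows from \eqref{total} and Chebyshev's inequality.
\end{proof}

\begin{rem}
The range $X\le K^4$ arises as follows. Removing the smoothing in \eqref{unsmooth} at the cost of $X^{1/2}$ requires $T\ge X^{1/2}$, while the term $T$ in Theorem \ref{short} is harmless only for $T\le K^2$. For bounded $K$ that term is the spectral bound behind \eqref{jutila}. Any power saving on it, uniform in $K$, would therefore improve the exponent $2/3$ for every individual form.
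\end{rem}

\end{document}
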